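\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lri}{\mathfrak{o}}
\newcommand{\Lri}{\mathfrak{O}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfo}{\mathbf{1}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\zideal}{\zeta^{\triangleleft}}
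\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title[Normal zeta functions over number rings: the ramified case]
{Normal zeta functions of nilpotent groups over number rings -- the ramified case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for every local factor of the normal zeta function of
the Heisenberg group over a number ring, and prove the functional equation
conjectured for these factors by Schein and Voll. We obtain analogous
functional equations, at all primes, for free class-$2$-nilpotent groups and
related families. More generally, we extend Voll's local functional equations
for ideal zeta functions of homogeneous nilpotent Lie rings, of any class, to
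arbitrarily ramified base extensions. The finitely many primes excluded there
depend on the Lie ring only, and not on the number field.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Normal zeta functions of groups}
Let $G$ be a finitely generated nilpotent group. Following Grunewald, Segal,
and Smith \cite{GSS}, its \emph{normal zeta function} is
$\zideal_G(s)=\sum_H|G:H|^{-s}$, summed over the normal subgroups $H$ of finite
index. It is an Euler product of local factors $\zideal_{G,p}(s)$, each rational
in $p^{-s}$. This paper is about groups defined over the ring of integers
$\mcO_K$ of a number field $K$, and about their local factors at the primes that
ramify in $K$.

The basic example is the Heisenberg group $H(\mcO_K)$ of upper unitriangular
$3\times3$ matrices. Let $n=[K:\Q]$. A prime $p$ has \emph{decomposition type}
$(\bfe,\bff)\in\N^g\times\N^g$ if the primes of $K$ above it have ramification
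indices $e_1,\dots,e_g$ and inertia degrees $f_1,\dots,f_g$. By
\cite[Theorem~3]{GSS} there is a rational function
$W^\triangleleft_{\bfe,\bff}(X,Y)$ with
$\zideal_{H(\mcO_K),p}(s)=W^\triangleleft_{\bfe,\bff}(p,p^{-s})$ for all such $p$
and $K$. Schein and Voll computed it when $\bfe=\bfo=(1,\dots,1)$ \cite{SV1} and
when $g=1$ \cite{SV2}. In both cases they found a functional equation, and they
conjectured one for all types \cite[Conjecture~1.4]{SV1}.

We work with Lie rings, always additively free of finite rank. Let $\lri$ be a
compact discrete valuation ring of any characteristic, with residue field
$\F_q$. An \emph{$\lri$-algebra of type $(\bfe,\bff)$} is a product
$R=\Lri_1\times\dots\times\Lri_g$, where $\Lri_i$ is a discrete valuation ring,
finite and free over $\lri$, of ramification index $e_i$ and inertia degree
$f_i$. Its rank is $n=\sum e_if_i$. For a Lie ring $\mcL$ we put
$\mcL(R)=\mcL\otimes_\Z R$ and
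\[
\zideal_{\mcL(R)}(s)=\sum_I|\mcL(R):I|^{-s},
\]
where $I$ runs over the finite-index ideals of $\mcL(R)$ \emph{as an $\lri$-Lie
algebra}. These need not be $R$-submodules. For $\lri=\Z_p$ and
$R=\mcO_K\otimes\Z_p$ this is the Euler factor at $p$ of the ideal zeta function
of the Lie ring $\mcL(\mcO_K)$. In nilpotency class two it equals, for every $p$,
the local normal zeta function of the associated group; see the remark after
\cite[Lemma~4.9]{GSS}.

\subsection{Main results}
Theorem~\ref{thm:formula} expresses $W^\triangleleft_{\bfe,\bff}$, for every
decomposition type, as an explicit sum of $g!\,2^n$ products. From it we deduce
the conjecture of Schein and Voll.

\begin{thm}\label{thm:heis}
For all $(\bfe,\bff)\in\N^g\times\N^g$ with $\sum_{i=1}^ge_if_i=n$,
\[
W^\triangleleft_{\bfe,\bff}(X^{-1},Y^{-1})=(-1)^{3n}X^{\binom{3n}{2}}
Y^{5n+\sum_{i=1}^g2(e_i-1)f_i}\,W^\triangleleft_{\bfe,\bff}(X,Y).
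\]
\end{thm}

This is one instance of a general law. For a nilpotent Lie ring $\mcL$ with upper
central series $Z_1\subseteq Z_2\subseteq\cdots$, set
\[
r=\rk\mcL,\qquad h=\sum_{j\ge1}\rk(\mcL/Z_j),\qquad \rho=\sum_{i=1}^g(e_i-1)f_i,
\]
\begin{equation}\label{equ:Theta}
\Theta(X,Y)=(-1)^{nr}X^{\binom{nr}{2}}Y^{n(r+h)+h\rho}.
\end{equation}
The Heisenberg Lie ring has $r=3$ and $h=2$.

Let $\mathfrak L$ be the class of Lie rings introduced by Carnevale, Schein, and
Voll \cite{CSV}. It consists of the finite direct products of copies of $\Z$ and
of the following Lie rings, in which unspecified brackets of generators vanish:
\begin{align*}
\mathfrak f_{2,d}&=\langle x_a,z_{ab}\mid[x_a,x_b]=z_{ab},\ 1\le a<b\le d\rangle
&&(d\ge2),\\
\mathfrak g_{d,d'}&=\langle x_a,y_b,z_{ab}\mid[x_a,y_b]=z_{ab},\ 1\le a\le d,\
1\le b\le d'\rangle&&(d,d'\ge1),\\
\mathfrak h_d&=\langle x_a,y_a,z\mid[x_a,y_a]=z,\ 1\le a\le d\rangle&&(d\ge1).
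\end{align*}

\begin{thm}\label{thm:L}
Let $\mcL\in\mathfrak L$ and let $(\bfe,\bff)$ be any type. There is
$W\in\Q(X,Y)$ such that $\zideal_{\mcL(R)}(s)=W(q,q^{-s})$ for every $\lri$ and
every $\lri$-algebra $R$ of type $(\bfe,\bff)$. It satisfies
\[
W(X^{-1},Y^{-1})=\Theta(X,Y)\,W(X,Y).
\]
\end{thm}

A nilpotent Lie ring $\mcL$ of class $c$ is \emph{homogeneous} if it satisfies
Voll's condition \cite[Condition~1.1]{Voll19}. With the indexing reversed, this
asks for a decomposition $\mcL=\mcL^{(1)}\oplus\dots\oplus\mcL^{(c)}$ with
$Z_j=\mcL^{(1)}\oplus\dots\oplus\mcL^{(j)}$ for all $j$, such that the non-unital
ring of endomorphisms generated by $\ad\mcL$ has finitely many generators
$\theta_k$ satisfying
\begin{equation}\label{equ:hom}
\theta_k\mcL^{(j)}\subseteq\mcL^{(j-1)}\quad\text{for all }j,
\qquad\text{where }\mcL^{(0)}=0.
\end{equation}
All Lie rings of class two, and the free nilpotent Lie rings of every class, are
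homogeneous \cite{Voll19}.

\begin{thm}\label{thm:general}
Let $\mcL$ be a homogeneous nilpotent Lie ring. There are a finite set $S$ of
primes and finitely many smooth projective $\Z[S^{-1}]$-schemes $E_U$,
$U\in\mcT$, of pure relative dimension $\dim E_U$, all depending only on $\mcL$,
with the following property. For every type $(\bfe,\bff)$ there are
$W_\bfU\in\Q(X,Y)$, for $\bfU=(U_1,\dots,U_g)\in\mcT^g$, such that
\begin{equation}\label{equ:denef}
\zideal_{\mcL(R)}(s)=\sum_{\bfU\in\mcT^g}W_\bfU(q,q^{-s})
\prod_{i=1}^g|E_{U_i}(\F_{q^{f_i}})|
\end{equation}
for every $\lri$ of residue characteristic outside $S$ and every $\lri$-algebra
$R$ of type $(\bfe,\bff)$, and
\begin{equation}\label{equ:funeqU}
W_\bfU(X^{-1},Y^{-1})=X^{\sum_if_i\dim E_{U_i}}\,\Theta(X,Y)\,W_\bfU(X,Y).
\end{equation}
In other words,
$\zideal_{\mcL(R)}(s)|_{q\to q^{-1}}=\Theta(q,q^{-s})\,\zideal_{\mcL(R)}(s)$.
\end{thm}

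As usual, the operation $q\to q^{-1}$ also inverts the Frobenius eigenvalues of
the schemes involved. By Poincar\'e duality it therefore multiplies
$|E_U(\F_{q^f})|$ by $q^{-f\dim E_U}$; see \cite{DM} and
\cite[Remark~1.7]{Voll19}. Wild ramification is allowed in all three theorems.
The next consequence does not depend on any interpretation of $q\to q^{-1}$.

\begin{cor}\label{cor:degree}
Under the hypotheses of Theorem~\ref{thm:L} or Theorem~\ref{thm:general}, the
degree of $\zideal_{\mcL(R)}(s)$ as a rational function of $q^{-s}$ is
$-n(r+h)-h\rho$.
\end{cor}

Thus, for non-abelian $\mcL$, any $K$, and any $p\notin S$, the Euler factor of
$\mcL(\mcO_K)$ at $p$ has the generic degree and the generic symmetry factor if
and only if $p$ is unramified in $K$. For $\mcL\in\mathfrak L$ this holds for all
$p$, as was suspected in \cite[Section~1.1]{CSV}.

\subsection{Related work and open problems}
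Theorem~\ref{thm:heis} was known for $\bfe=\bfo$, for $g=1$, and, by computation,
for $n\le4$ \cite{SV1,SV2}. The case $\bfe=\bfo$ of Theorem~\ref{thm:L} is due to
Carnevale, Schein, and Voll \cite[Theorem~1.3]{CSV}. Their Remark~1.5 reports
computations of T.~Bauer that suggest functional equations at ramified primes,
and asks how the structure of $\mcL$ governs these factors;
formula~\eqref{equ:Theta} answers this for the symmetry factor. The reciprocity
results behind \cite{SV1,CSV} have recently been generalized by Adin and Bauer
\cite{AB}. For pro-isomorphic zeta functions, ramified base extensions are
treated in \cite{BGS}.

For $R=\lri$, Theorem~\ref{thm:general} is Voll's theorem
\cite[Theorem~1.2]{Voll19}, which extends the class-two case
\cite[Theorem~C]{Voll10}, and Corollary~\ref{cor:degree} is
\cite[Corollary~1.12]{Voll19}. The local extensions $\Lri$ allowed in
\cite{Voll19} concern the different problem of counting $\Lri$-submodules.
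Applied to the Lie ring $\mcL(\mcO_K)$, that theorem omits a finite set of primes
depending on $K$, and by Corollary~\ref{cor:degree} this set contains the ramified
primes outside $S$ whenever $\mcL$ is non-abelian.

We use several known ideas. For non-increasing $\lambda$, recursions and closed
formulae like those of Section~\ref{sec:finite} are known; see \cite{BR,Stehling}
and the account of Ramar\'e's work in \cite{Toth}. Sums of $2^n$ terms also occur
in recent work of Shen and Voll on subalgebra zeta functions \cite{ShenVoll}.
Lemma~\ref{lem:recip} is a form of Stanley's reciprocity theorem
\cite{Stanley74}. Combining reciprocity with Denef's formula \cite{Denef} follows
\cite{DM,Voll10}, and the use of the grading to move between lattices comes from
\cite{Voll19}.

Some questions remain. We do not determine the set $S$ for Lie rings outside
$\mathfrak L$; for free nilpotent Lie rings of large class we do not know whether
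it can be taken to be empty, even when $K=\Q$. Homogeneity cannot simply be
dropped, since there are nilpotent Lie rings without generic functional equations
\cite{dSW}. Nor can $\mcO_K$ be replaced by an arbitrary order; see
Example~\ref{exm:order}. We prove nothing about the zeta functions that count all
subgroups.

\subsection{Structure of the proofs of the main results}
In each case we write the zeta function as a sum over $R$-submodules. Each
summand counts the $\lri$-submodules of some $R$-module. For a finite
$\lri$-module with elementary divisors $\pi^{\lambda_1},\dots,\pi^{\lambda_l}$,
where $\lambda_1\ge\dots\ge\lambda_l$, this count is a sum $\Phi(\lambda)$ of
$2^l$ exponentials in $\lambda$.

Ramification splits one elementary divisor over $R$ into several over $\lri$,
with exponents differing by at most one. Their relative order is then no longer
governed by homogeneous linear inequalities, and this obstructs reciprocity. The
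key point is that $\Phi(\lambda)$ still gives the correct count when $\lambda$ is
out of order by at most one. Hence the count is exponential on each of finitely
many \emph{cones}. Moreover, inverting the variables shifts $\lambda$ by $2$, and
$\Phi$ vanishes on exactly the boundary terms that this shift creates. The shift
produces the term $h\rho$ in \eqref{equ:Theta}.

In class two we sum over submodules of the abelianization. In higher class we sum
over $R$-ideals, use M\"obius inversion to reduce to $\Phi$ again, and describe
the $R$-ideals by a resolution of singularities that is independent of $R$.
Section~\ref{sec:comp} contains these computations and Section~\ref{sec:funeq}
the functional equations. The proof of Theorem~\ref{thm:heis} is elementary and
does not use Section~\ref{sec:cones}.

\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$ and $t=q^{-s}$. Uniformizers of $\lri$ and $\Lri_i$
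are denoted by $\pi$ and $\Pi_i$, and $\len$ is the length of an $\lri$-module.
For $W\in\Q(X,Y)$ we put $\ol W=W(X^{-1},Y^{-1})$. The sum of the entries of a
tuple $\lambda$ is $|\lambda|$.

\subsection{Lattices}
For a finitely generated $\lri$-module $A$ let $F(A;x)=\sum_Bx^{\len(A/B)}$,
summed over the submodules $B$ of finite index. It is classical
\cite[Proposition~1.1]{GSS} that $F(\lri^N;x)=\Omega_N(q,x)$, where
\begin{equation}\label{equ:Omega}
\Omega_N(X,Y)=\prod_{k=0}^{N-1}\frac1{1-X^kY},\qquad
\ol{\Omega_N}=(-1)^NX^{\binom N2}Y^N\Omega_N.
\end{equation}
If $A$ is finite, a finite-index submodule of $\lri^N\oplus A$ is specified by
its intersection $B$ with $A$, its projection $\Lambda\cong\lri^N$, and an
arbitrary homomorphism $\Lambda\to A/B$. Hence
\begin{equation}\label{equ:free}
F(\lri^N\oplus A;x)=\Omega_N(q,x)\,F(A;q^Nx).
\end{equation}

For $v\in\Z$ let $\lambda_{e,f}(v)\in\Z^{ef}$ list the numbers
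$\lfloor(v+k)/e\rfloor$, for $k=e-1,\dots,0$, each repeated $f$ times. If
$v=eu+\delta$ with $0\le\delta<e$, it has $\delta f$ entries $u+1$ followed by
$(e-\delta)f$ entries $u$. The following facts are immediate.
\begin{enumerate}
\item[(L1)] The largest and smallest entries are $\lceil v/e\rceil$ and
$\lfloor v/e\rfloor$, and the sum of the entries is $fv$.
\item[(L2)] $\lambda_{e,f}(v-2e)=\lambda_{e,f}(v)-2\cdot\bfo$, and
$-\lambda_{e,f}(-v)$ is $\lambda_{e,f}(v)$ read backwards.
\item[(L3)] If $-2e<v<0$, then all entries are at least $-2$ and some entry is
$-1$.
\end{enumerate}
For $v\ge0$, the tuple $\lambda_{e_i,f_i}(v)$ lists the exponents of the
elementary divisors of $\Lri_i/\Pi_i^v$ over $\lri$; see
\cite[Section~2.4]{CSV}.

\subsection{Submodules of finite modules}\label{sec:finite}
Define $\Phi(\lambda;x)\in\Q(X,x)$ for \emph{all} $\lambda\in\Z^l$ as follows.
For $l=0$ it is $1$. For $\lambda=(\lambda_1,\mu)$ with $\mu\in\Z^{l-1}$,
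\begin{equation}\label{equ:rec}
\Phi(\lambda;x)=\frac{\Phi(\mu;Xx)-x^{\lambda_1+1}X^{|\mu|}\,\Phi(\mu;x/X)}{1-x}.
\end{equation}
Given $\eta\in\{0,1\}^l$, put $k_j=\eta_1+\dots+\eta_j$ and
\[
x_j=X^{j-1-2k_{j-1}}x,\qquad z_j=X^{k_j(j-k_j)}x^{k_j},\qquad
c_\eta=\prod_{j=1}^l\frac{(-x_j)^{\eta_j}}{1-x_j}.
\]
Unwind \eqref{equ:rec}, letting $\eta_j=1$ mean that the second summand is taken
at step $j$. At that step the argument is $x_j$, and altogether $\lambda_j$ occurs
as the exponent of $X^{k_{j-1}}x_j^{\eta_j}=z_j/z_{j-1}$. Thus
\begin{equation}\label{equ:closed}
\Phi(\lambda;x)=\sum_{\eta\in\{0,1\}^l}c_\eta\prod_{j=1}^l(z_j/z_{j-1})^{\lambda_j}.
\end{equation}

\begin{dfn}
A tuple $\lambda\in\Z^l$ is \emph{almost decreasing} if
$\lambda_j\le\lambda_i+1$ whenever $i<j$.
\end{dfn}

\begin{pro}\label{pro:Phi}
Let $\lambda\in\Z^l$.
\begin{enumerate}
\item[(a)] If $\lambda\in\N_0^l$ is almost decreasing, then
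$\Phi(\lambda;x)|_{X=q}=F(\bigoplus_j\lri/\pi^{\lambda_j};x)$.
\item[(b)] If $\lambda$ is almost decreasing and $\lambda^\downarrow$ is its
non-increasing rearrangement, then $\Phi(\lambda;x)=\Phi(\lambda^\downarrow;x)$.
\item[(c)] If $\lambda$ is almost decreasing, all its entries are at least $-2$,
and some entry is $-1$, then $\Phi(\lambda;x)=0$.
\item[(d)] $\Phi(-\lambda;x^{-1})|_{X\to X^{-1}}
=(-1)^lX^{\binom l2}x^l\,\Phi(\lambda-2\cdot\bfo;x)$.
\end{enumerate}
\end{pro}

\begin{proof}
(a) Write $\lambda=(\lambda_1,\mu)$ and $A=\bigoplus_j\lri/\pi^{\mu_j}$. A
finite-index submodule of $\lri\oplus A$ is specified by its intersection
$\pi^k\lri$ with $\lri$, its projection $B$ to $A$, and a homomorphism
$B\to\lri/\pi^k$. Its colength is $k+\len(A/B)$. Those with $k\le\lambda_1$
correspond to the submodules of $\lri/\pi^{\lambda_1}\oplus A$. If
$k\ge\lambda_1+1$, then $\pi^kA=0$ because $\lambda$ is almost decreasing, so the
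number of homomorphisms is $|B|=q^{|\mu|-\len(A/B)}$. Therefore
\[
F(\lri/\pi^{\lambda_1}\oplus A;x)=F(\lri\oplus A;x)
-\frac{x^{\lambda_1+1}}{1-x}\,q^{|\mu|}F(A;x/q).
\]
By \eqref{equ:free} this is the recursion \eqref{equ:rec}, and (a) follows by
induction.

(b) We claim that $\Phi$ is unchanged on swapping two adjacent entries that differ
by $1$. By \eqref{equ:rec} it is enough to treat the first two entries. Applying
\eqref{equ:rec} twice gives
\begin{multline*}
(1-x)\Phi((a,b,\mu);x)=\frac{\Phi(\mu;X^2x)}{1-Xx}
+\frac{x^{a+b+2}X^{2|\mu|}}{X-x}\,\Phi(\mu;x/X^2)\\
-X^{|\mu|}\Phi(\mu;x)\left(\frac{(Xx)^{b+1}}{1-Xx}+\frac{x^{a+1}X^{b+1}}{X-x}\right).
\end{multline*}
The first two summands are symmetric in $a$ and $b$. For $(a,b)=(k,k+1)$ and
$(k+1,k)$, the bracket is $(Xx)^{k+1}$ times the left and the right side,
respectively, of the identity
\[
\frac{Xx}{1-Xx}+\frac X{X-x}=\frac1{1-Xx}+\frac x{X-x}.
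\]
This proves the claim. In an almost decreasing tuple every ascent between
neighbours has size $1$, and swapping it leaves the tuple almost decreasing. So
$\lambda$ can be sorted by such swaps.

(c) By (b) we may assume that $\lambda$ is non-increasing. All entries after the
last $-1$ equal $-2$, so by the claim we may move this $-1$ to the end. Now
$\Phi((-1);x)=0$, and by \eqref{equ:rec} $\Phi$ vanishes on every tuple ending in
$-1$.

(d) By \eqref{equ:rec} and induction, the left side equals
\begin{multline*}
\frac{(-1)^{l-1}X^{\binom{l-1}2}(Xx)^{l-1}}{1-x^{-1}}
\Big(\Phi(\mu-2\cdot\bfo;Xx)\\
-x^{\lambda_1-1}X^{|\mu|-2(l-1)}\Phi(\mu-2\cdot\bfo;x/X)\Big).
\end{multline*}
By \eqref{equ:rec} again, this is the right side.
\end{proof}

The following notation will be used with various choices of $N$ and $J$. Fix
$N\in\N_0$, put $x=X^NY$, and abbreviate $\Phi(\lambda)=\Phi(\lambda;X^NY)$. Let
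$J$ be a finite set, to each element $j$ of which one of the rings
$\Lri_1,\dots,\Lri_g$ is assigned. We denote this ring and its data by $\Lri_j$,
$\Pi_j$, $e_j$, $f_j$, and set
\[
\bfe_J=(e_j)_{j\in J},\qquad l=\sum_{j\in J}e_jf_j,\qquad
\kappa=(-1)^lX^{\binom l2}x^l.
\]
By \eqref{equ:Omega},
\begin{equation}\label{equ:kappa}
\kappa\,\ol{\Omega_N}=(-1)^{N+l}X^{\binom{N+l}2}Y^{N+l}\,\Omega_N.
\end{equation}
For $v\in\Z^J$ let $\lambda(v)\in\Z^l$ be the concatenation of the blocks
$\lambda_{e_j,f_j}(v_j)$, in some order of $J$. Define
\[
\mcP(v)=\begin{cases}\Phi(\lambda(v)^\downarrow)&\text{if }v\in\N_0^J,\\
0&\text{otherwise.}\end{cases}
\]
By Proposition~\ref{pro:Phi}(a), for $v\in\N_0^J$ the value of $\mcP(v)$ at
$(X,Y)=(q,t)$ is $F(\bigoplus_j\Lri_j/\Pi_j^{v_j};q^Nt)$. Parts (b) and (c),
together with (L3), give the following.

\begin{cor}\label{cor:P}
Suppose that $v_j>-2e_j$ for all $j\in J$, and let $\lambda$ be an almost
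decreasing rearrangement of $\lambda(v)$. Then $\Phi(\lambda)=\mcP(v)$.
\end{cor}

\subsection{Cones and reciprocity}\label{sec:cones}
Let $T$ be a finite set. A \emph{term} is a function $\tau:\Z^T\to\Q(X,Y)$ for
which there are $E\in\N$ and rational linear forms $\alpha,\beta$, integral on
$E\Z^T$, such that
\[
\tau(m+m')=X^{\alpha(m')}Y^{\beta(m')}\tau(m)\qquad(m\in\Z^T,\ m'\in E\Z^T).
\]
Then $\tau^*(m)=\ol{\tau(-m)}$ is a term with the same $\alpha$ and $\beta$. The
term is \emph{convergent} on a rational cone $\sigma$ if every nonzero lattice
point $m\in\sigma$ satisfies $\beta(m)>0$ or $\beta(m)=0>\alpha(m)$.

\begin{dfn}
A function $\phi:\N_0^T\to\Q(X,Y)$ is \emph{piecewise exponential} if
$\R_{\ge0}^T$ can be subdivided into a rational polyhedral fan such that, on each
closed cone $\sigma$ of the fan, $\phi$ agrees with a finite sum $\phi_\sigma$ of
terms convergent on $\sigma$. We then set $\phi^*(m)=\ol{\phi_\sigma(-m)}$ for
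$m\in\sigma\cap\N_0^T$.
\end{dfn}

The value $\phi^*(m)$ is independent of all choices. Indeed, the sequence
$(\phi_\sigma(km))_{k\in\Z}$ satisfies a linear recurrence with nonzero extreme
coefficients, as does the difference of two such sequences. So it is determined by
the values $\phi(km)$ for $k\ge0$. The piecewise exponential functions form a
$\Q(X,Y)$-vector space, on which $\phi\mapsto\phi^*$ is semilinear.

A \emph{weight} is a function $w:2^T\to\Q(X)$. We put
\[
\Sigma(w,\phi)=\sum_{m\in\N_0^T}w(\supp m)\,\phi(m),\qquad
w^*(V)=\sum_{V\subseteq U\subseteq T}(-1)^{|U|}\,\ol{w(U)}.
\]

\begin{lem}\label{lem:recip}
If $\phi$ is piecewise exponential, then $\Sigma(w,\phi)$ is a finite combination
of geometric series that converge absolutely for real $X>1$ and sufficiently small
$Y>0$. It thus defines an element of $\Q(X,Y)$, and
$\ol{\Sigma(w,\phi)}=\Sigma(w^*,\phi^*)$.
\end{lem}

\begin{proof}
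Refine the fan to be simplicial. All sums below are over lattice points. Let
$\tau$ be a term convergent on a cone $\sigma$ with independent generators
$m_1,\dots,m_k\in E\Z^T$, and let $\sigma^\circ$ be the relative interior. With
$\square=\{\sum a_im_i\mid0<a_i\le1\}$ we have
\begin{equation}\label{equ:box}
\sum_{m\in\sigma^\circ}\tau(m)=
\frac{\sum_{m\in\square}\tau(m)}{\prod_i(1-X^{\alpha(m_i)}Y^{\beta(m_i)})}.
\end{equation}
Inverting the variables turns this into $(-1)^k$ times the same fraction with
numerator $\sum_{m\in\square}\tau^*(m_1+\dots+m_k-m)$. The result is
$(-1)^k\sum_{m\in\sigma}\tau^*(m)$.

Fix $U\subseteq T$ and add up over the cones with
$\sigma^\circ\subseteq\R_{>0}^U$. This gives
\[
\ol{\sum_{\supp m=U}\phi(m)}=\sum_{\supp m\subseteq U}\phi^*(m)
\sum_{\sigma\ni m,\ \sigma^\circ\subseteq\R_{>0}^U}(-1)^{\dim\sigma}.
\]
A small open cube around $m$ meets $\R_{>0}^U$ in a relatively open convex set of
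dimension $|U|$. The interiors $\sigma^\circ$ of the cones in the inner sum
partition this set into nonempty relatively open convex sets of dimensions
$\dim\sigma$. By additivity of the compactly supported Euler characteristic, the
inner sum is $(-1)^{|U|}$. Multiply by $\ol{w(U)}$ and sum over $U$.
\end{proof}

The map $w\mapsto w^*$ respects products of weights on disjoint sets. We need
three cases, in which $Q$ is a power of $X$.
\begin{enumerate}
\item[(W1)] If $|T|=1$ and $w=1$, then $w^*(\varnothing)=0$ and $w^*(T)=-1$.
\item[(W2)] If $w(V)=(-1)^{|T\setminus V|}(Q-1)^{|V|}$, then $w^*=Q^{-|T|}w$.
\item[(W3)] If $T=[d-1]$ and $w(V)$ is the Gaussian multinomial
$\binom dV_{Q^{-1}}$, then $w^*=(-1)^{d-1}Q^{\binom d2}w$.
\end{enumerate}
Here (W1) is clear, and (W2) reduces to the case $|T|=1$. For (W3), recall that
$\binom dU_Q=\sum Q^{\operatorname{inv}(\sigma)}$, summed over the $\sigma\in S_d$
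with descent set $\Des(\sigma)\subseteq U$ \cite[Proposition~1.7.1]{Stanley12}.
Hence $w^*(V)=(-1)^{d-1}\sum Q^{\operatorname{inv}(\sigma)}$, summed over the
$\sigma$ with $\Des(\sigma)\cup V=[d-1]$. Multiplication by the longest element on
the left complements descent sets and replaces $\operatorname{inv}$ by
$\binom d2-\operatorname{inv}$, which gives the claim.

A function on $\Z^T$ is \emph{piecewise linear} if it is built from integral
linear forms by sums, differences, and minima. Let $\mathcal R$ be the ring
obtained from $\Q[X^{\pm1},Y]$ by inverting all $1-X^aY^b$ with $b\ge0$ and
$(a,b)\ne(0,0)$.

\begin{pro}\label{pro:key}
Let $\alpha,\beta:\N_0^T\to\Z$ and $v:\N_0^T\to\N_0^J$ be piecewise linear.
Assume that every $m\ne0$ satisfies
\begin{equation}\label{equ:conv}
\beta(m)>0,\qquad\text{or}\qquad\beta(m)=0,\quad v(m)=0,\quad\alpha(m)<0.
\end{equation}
Let $\eps\in\{0,1\}^J$. Then
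$\phi(m)=X^{\alpha(m)}Y^{\beta(m)}\mcP(v(m)-\eps)$ is piecewise exponential, and
\[
\phi^*(m)=\kappa\,X^{\alpha(m)}Y^{\beta(m)}\,\mcP(v(m)+\eps-2\bfe_J)
\qquad\text{whenever }v(m)\in\N^J.
\]
If $w$ takes values in $\mathcal R$, then $\Sigma(w,\phi)\in\mathcal R$.
\end{pro}

\begin{proof}
Choose a fan such that, on each cone $\sigma$, the maps $\alpha,\beta,v$ are given
by integral linear forms and $v_j/e_j$ is non-increasing along some fixed order of
$J$. Form $\lambda(\cdot)$ using this order. Let $m\in\sigma$ and $v=v(m)$.

By (L1), each entry of the $j$-th block of $\lambda(v-\eps)$ is
$\lceil v_j/e_j\rceil$ or $\lceil v_j/e_j\rceil-1$. So $\lambda(v-\eps)$ is almost
decreasing. By Corollary~\ref{cor:P}, $\phi$ agrees on $\sigma$ with
\[
\phi_\sigma(m)=X^{\alpha(m)}Y^{\beta(m)}\Phi(\lambda(v(m)-\eps)),
\]
where the linear forms are extended to $\Z^T$. Each summand in \eqref{equ:closed}
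gives a term. Its linear forms are obtained from $\alpha$ and $\beta$ by adding
linear forms in $v(m)$. The form added to $\beta$ has non-negative coefficients,
as $z_k/z_{k-1}$ has degree $\eta_k$ in $Y$. So the terms are convergent by
\eqref{equ:conv}. Their values on $\sigma$ lie in $\mathcal R$, since $c_\eta$ is
divisible by $Y^{|\eta|}$ and all entries of $\lambda(v-\eps)$ are at least $-1$.
The last assertion now follows from \eqref{equ:box}.

Finally suppose that $v\in\N^J$, and let $\lambda=-\lambda(-v-\eps)$. By (L2) this
is $\lambda(v+\eps)$ with each block reversed. Each entry of its $j$-th block is
$\lfloor v_j/e_j\rfloor$ or $\lfloor v_j/e_j\rfloor+1$, so it is almost decreasing.
Proposition~\ref{pro:Phi}(d) and Corollary~\ref{cor:P} give
\[
\ol{\Phi(-\lambda)}=\kappa\,\Phi(\lambda-2\cdot\bfo)=\kappa\,\mcP(v+\eps-2\bfe_J).
\qedhere
\]
\end{proof}

\subsection{Rewriting the zeta function}
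Put $L=\mcL(R)$. Suppose first that $L=V\oplus Z$ as $R$-modules, where $Z$ is
central and contains $[L,L]$, and let $N=\rk_\lri V$. For a finite-index
$\lri$-submodule $M\le Z$ set $V(M)=\{y\in V\mid[y,V]\subseteq M\}$. This is an
$R$-submodule of finite index in $V$. An $\lri$-sublattice of $L$ that meets $Z$
in $M$ is an ideal if and only if its projection to $V$ lies in $V(M)$. Counting
as in \eqref{equ:free} gives the formula of \cite[Lemma~6.1]{GSS}:
\begin{equation}\label{equ:class2}
\zideal_L(s)=\Omega_N(q,t)\sum_{M}(q^Nt)^{\len(Z/M)}\,t^{\len(V/V(M))}.
\end{equation}

For arbitrary class we use a different formula. For a finitely generated
$R$-module $A$, let $G(A)=\sum_Bt^{\len(A/B)}$, summed over the finite-index
$\lri$-submodules $B$ with $RB=A$.

\begin{lem}\label{lem:span}
We have $\zideal_L(s)=\sum_\Gamma|L:\Gamma|^{-s}\,G(\Gamma/[\Gamma,L])$, where
$\Gamma$ runs over the finite-index ideals of $L$ that are $R$-submodules.
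\end{lem}

\begin{proof}
Let $I$ be a finite-index $\lri$-submodule of $L$ and $\Gamma=RI$. The bracket is
$R$-bilinear, so $[I,L]=[\Gamma,L]$. Thus $I$ is an ideal if and only if
$[\Gamma,L]\subseteq I$, in which case $\Gamma$ is an ideal too. Now sort the
ideals $I$ according to $\Gamma$.
\end{proof}

Fix $0\le d\le r$. Take $N=nd$ and $J=[g]\times\{d+1,\dots,r\}$, with $\Lri_i$
assigned to $(i,j)$. Put $Y_{ij}=X^{f_i(j-1)}Y^{f_i}$ for $i\in[g]$ and $j\in[r]$.
For $v\in\Z^J$ define
\begin{equation}\label{equ:G}
\mcG(v)=\Omega_N\prod_{i=1}^g\prod_{j=1}^d(1-Y_{ij})
\sum_{\eps\in\{0,1\}^J}\mcP(v-\eps)\prod_{(i,j)\in J}(-Y_{ij})^{\eps_{ij}}.
\end{equation}
Note that $\mcG(v)=0$ if $v$ has a negative entry.

\begin{lem}\label{lem:G}
Let $A=\prod_iA_i$, where
$A_i=\Lri_i^d\oplus\bigoplus_{j=d+1}^r\Lri_i/\Pi_i^{v_{ij}}$ and
$v_{i,d+1}\ge\dots\ge v_{ir}\ge0$. Then $G(A)$ is the value of $\mcG(v)$ at
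$(X,Y)=(q,t)$.
\end{lem}

\begin{proof}
Put $Q_i=q^{f_i}$. By Nakayama's lemma, $RB=A$ if and only if $RB$ surjects onto
$\prod A_i/\Pi_iA_i$. M\"obius inversion in the lattices of subspaces of these
quotients yields
\[
G(A)=\sum_{A'}F(A';t)\prod_{i=1}^g(-1)^{k_i}Q_i^{\binom{k_i}2}t^{f_ik_i}.
\]
Here $A'=\prod A_i'$ runs over the $R$-submodules with
$\Pi_iA_i\subseteq A_i'\subseteq A_i$, and $k_i=\dim_{\F_{Q_i}}A_i/A_i'$.

Fix $i$ and set $v_{ij}=\infty$ for $j\le d$. Let $b_j$ be the standard generators
of $A_i$, for those $j$ with $v_{ij}>0$. The subspace $A_i'/\Pi_iA_i$ has a unique
reduced echelon basis
\[
b_j+\sum_{k\in I,\ k>j}a_{jk}b_k\qquad(j\notin I),
\]
where $I$ is a set of $k_i$ of these indices. The number of subspaces with a given
$I$ is $Q_i^{\sum_{k\in I}(k-1)-\binom{k_i}2}$. Lift the $a_{jk}$ to $\Lri_i$.
Since $v_{ik}\le v_{ij}$ for $k>j$, there is an automorphism of $A_i$ that sends
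$b_j$ to the displayed element for $j\notin I$ and fixes $b_k$ for $k\in I$. It
maps $\langle b_j,\Pi_ib_k\mid j\notin I,\ k\in I\rangle$ onto $A_i'$. So the type
of $A_i'$ arises from that of $A_i$ by subtracting $1$ from $v_{ik}$ for $k\in I$.

The set $I$ therefore contributes the coefficient
$\prod_{k\in I}(-Q_i^{k-1}t^{f_i})$. Indices $k\le d$ do not change the type, and
give the product over $j\le d$ in \eqref{equ:G}. Indices with $v_{ik}=0$ may be
admitted into $I$, because $\mcP$ vanishes when an entry is $-1$. Now apply
\eqref{equ:free}.
\end{proof}

\section{Computation of the local zeta functions}\label{sec:comp}

\subsection{A special case: the Heisenberg groups}
Here $V=R^2$, $Z=R$, and $N=2n$. We have $V(M)=\mathfrak a(M)\oplus\mathfrak a(M)$,
where $\mathfrak a(M)$ is the largest ideal of $R$ contained in $M$. Moreover
\[
|R:\mathfrak a(M)|^{-2s}=\prod_{i=1}^g(1-t^{2f_i})
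\sum_{\mathfrak a\subseteq M}|R:\mathfrak a|^{-2s},
\]
where $\mathfrak a$ runs over finite-index ideals of $R$. Insert this in
\eqref{equ:class2} and exchange the sums. With $J=[g]$, we recover
\cite[Lemma~2.19]{SV1} in the form
\begin{equation}\label{equ:WD}
W^\triangleleft_{\bfe,\bff}=\Omega_{2n}\prod_{i=1}^g(1-Y^{2f_i})\cdot D^{\bfe,\bff},
\qquad D^{\bfe,\bff}=\sum_{v\in\N_0^g}Y^{2\sum_if_iv_i}\,\mcP(v).
\end{equation}

\begin{thm}\label{thm:formula}
For every decomposition type $(\bfe,\bff)$,
\[
D^{\bfe,\bff}=\sum_{\sigma\in S_g}\sum_{\eta\in\{0,1\}^n}
\prod_{j=1}^n\frac{(-x_j)^{\eta_j}}{1-x_j}\cdot
\frac{\prod_{i\in\Des(\sigma)}y_{C_i}}{\prod_{i=1}^g(1-y_{C_i})}\cdot
\prod_{i=1}^g\sum_{\delta=0}^{e_{\sigma(i)}-1}
\frac{y_{C_{i-1}+\delta f_{\sigma(i)}}}{y_{C_{i-1}}},
\]
where $C_i=\sum_{j\le i}e_{\sigma(j)}f_{\sigma(j)}$ and
$k_j=\eta_1+\dots+\eta_j$, with the numerical data
\[
x_j=X^{2n+j-1-2k_{j-1}}Y,\qquad y_j=X^{k_j(2n+j-k_j)}Y^{2j+k_j}.
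\]
\end{thm}

\begin{proof}
For $\lambda\in\Z^n$ write $y^\lambda=\prod_j(y_j/y_{j-1})^{\lambda_j}$. Since
$y_j=Y^{2j}z_j$, formula \eqref{equ:closed} reads
\begin{equation}\label{equ:ylambda}
Y^{2|\lambda|}\Phi(\lambda)=\sum_\eta c_\eta\,y^\lambda.
\end{equation}
Write $v_i=e_iu_i+\delta_i$ with $0\le\delta_i<e_i$. Each $u\in\N_0^g$ determines
a unique $\sigma\in S_g$ such that $u_{\sigma(1)}\ge\dots\ge u_{\sigma(g)}$ and
$u_{\sigma(i)}>u_{\sigma(i+1)}$ for $i\in\Des(\sigma)$. Let $\lambda$ be
$\lambda(v)$ with its blocks in the order given by $\sigma$. Each entry of its
$i$-th block is $u_{\sigma(i)}$ or $u_{\sigma(i)}+1$, so it is almost decreasing,
and $\mcP(v)=\Phi(\lambda)$ by Corollary~\ref{cor:P}. With $u_{\sigma(g+1)}=0$ we
have
\[
y^\lambda=\prod_{i=1}^gy_{C_i}^{u_{\sigma(i)}-u_{\sigma(i+1)}}\,
\frac{y_{C_{i-1}+\delta_{\sigma(i)}f_{\sigma(i)}}}{y_{C_{i-1}}}.
\]
It remains to sum over the $\delta_i$ and over the differences
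$u_{\sigma(i)}-u_{\sigma(i+1)}$.
\end{proof}

\subsection{The class $\mathfrak L$}\label{sec:L}
Let $\mcL\in\mathfrak L$. Then $L=\mcL(R)$ is a direct product of an abelian Lie
algebra and of \emph{factors} $\mathfrak f_{2,d}(\Lri_i)$,
$\mathfrak g_{d,d'}(\Lri_i)$, and $\mathfrak h_d(\Lri_i)$. We take $Z=[L,L]$, and
let $V$ be spanned by the abelian part and the generators $x_a,y_b$. To each factor
we attach one or two \emph{blocks} $B$. A block has a rank $d_B$ and a multiplicity
$a_B$, and inherits from its factor a ring $\Lri_B$ with data $e_B,f_B$.
\[
\begin{array}{c|c|c}
\text{factor}&\text{blocks }(d_B,a_B)&\text{exponents }v_j\\\hline
\mathfrak f_{2,d}&(d,1)&\min(\nu_a,\nu_b),\quad a<b\\
\mathfrak g_{d,d'}&(d,1),\ (d',1)&\min(\nu_a,\nu'_b),\quad a\in[d],\ b\in[d']\\
\mathfrak h_d&(1,2d)&\nu_1
\end{array}
\]
The non-abelian part of $V$ is $\bigoplus_B(\Lri_B^{d_B})^{a_B}$, and
\begin{equation}\label{equ:blocks}
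\sum_Ba_Bd_B(2e_B-1)f_B=h(n+\rho).
\end{equation}

The module $V(M)$ is the sum of the abelian part and a module of the form
$\bigoplus_B\Gamma_B(M)^{a_B}$, where $\Gamma_B(M)\le\Lri_B^{d_B}$ is an
$\Lri_B$-lattice. Indeed, $[y,V]$ is the sum of the corresponding modules for the
components of $y$ in the various factors. In $\mathfrak g_{d,d'}$ it splits further
according to the components in $\langle x_a\rangle$ and $\langle y_b\rangle$. In
$\mathfrak h_d$ it depends only on the ideal generated by the coordinates of $y$.

Suppose that we are given lattices $\Gamma_B\le\Lri_B^{d_B}$, and put
$\Gamma=\bigoplus_B\Gamma_B^{a_B}$. Let $\nu_1\ge\dots\ge\nu_{d_B}$ be the exponents
of the elementary divisors of $\Gamma_B$, with primes marking the second block of
a factor. Choosing bases adapted to the $\Gamma_B$, we see that
$Z/[\Gamma,V]\cong\bigoplus_{j\in J}\Lri_j/\Pi_j^{v_j}$. Here $J$ indexes the
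central generators of the factors, and the $v_j$ are listed in the table. In
particular $N+l=nr$.

Let $T=\{(B,k)\mid k\in[d_B]\}$ and $m_{B,k}=\nu_k-\nu_{k+1}$, where
$\nu_{d_B+1}=0$. Then $v=v(m)$ is piecewise linear in $m\in\N_0^T$. Set
\begin{gather*}
\alpha(m)=\sum_{B,k}f_Bk(d_B-k)m_{B,k},\qquad
\beta(m)=\sum_{B,k}a_Bf_Bk\,m_{B,k},\\
w(U)=\prod_B\binom{d_B}{\{k<d_B\mid(B,k)\in U\}}_{X^{-f_B}}.
\end{gather*}

\begin{pro}\label{pro:L}
Put $\phi(m)=X^{\alpha(m)}Y^{\beta(m)}\mcP(v(m))$. Then
$\zideal_{\mcL(R)}(s)=W(q,t)$, where
\[
W=\Omega_N(X,Y)\prod_B\Omega_{d_B}(X^{f_B},Y^{a_Bf_B})^{-1}\cdot\Sigma(w,\phi)
\in\mathcal R.
\]
\end{pro}

\begin{proof}
For each block we have
\[
|\Lri_B^{d_B}:\Gamma_B(M)|^{-a_Bs}=\Omega_{d_B}(q^{f_B},t^{a_Bf_B})^{-1}
\sum_{\Gamma_B\le\Gamma_B(M)}|\Lri_B^{d_B}:\Gamma_B|^{-a_Bs}.
\]
Insert this in \eqref{equ:class2}. The conditions $\Gamma_B\le\Gamma_B(M)$ together
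say that $M\supseteq[\Gamma,V]$, so summing over $M$ first gives
$F(Z/[\Gamma,V];q^Nt)$. By Birkhoff's formula (see \cite[V.(2.9)]{Macdonald}), the
number of families $(\Gamma_B)$ with a given $m$ is the value of
$w(\supp m)X^{\alpha(m)}$ at $X=q$. Each of them has
$\prod_B|\Lri_B^{d_B}:\Gamma_B|^{-a_Bs}=t^{\beta(m)}$. Finally
Proposition~\ref{pro:key} applies, because $\beta(m)>0$ for $m\ne0$.
\end{proof}

\subsection{The general homogeneous case}\label{sec:general}
Let $\mcL$ be homogeneous. Theorem~\ref{thm:general} follows from
\eqref{equ:Omega} if $\mcL$ is abelian, so we assume that it is not. Then $h>0$.
Put $d=\rk(\mcL/[\mcL,\mcL])$. The common kernel of the $\theta_k$ is
$Z_1=\mcL^{(1)}$. We begin by placing in $S$ the finitely many primes $p$ for which
\begin{itemize}
\item the common kernel of the $\theta_k$ on $\mcL/p\mcL$ is larger than the image
of $\mcL^{(1)}$, or
\item $\mcL/[\mcL,\mcL]$ has $p$-torsion.
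\end{itemize}

Let $\Lri$ be a compact discrete valuation ring with uniformizer $\Pi$, valuation
$\val$, fraction field $\mathfrak K$, and residue field $\F_Q$ of characteristic
outside $S$. Identify $\mcL(\Lri)$ with $\Lri^r$ by means of a basis of $\mcL$
adapted to the grading, whose first two vectors lie in $\mcL^{(1)}$ and
$\mcL^{(2)}$, respectively.

Let $\Gamma=\gamma\Lri^r$ be a lattice in $\mathfrak K^r$, where
$\gamma\in\GL_r(\mathfrak K)$. Put $\ind\Gamma=\val\det\gamma$, and let $o(\Gamma)$
be the least valuation of an entry of $\gamma$. The matrix
\[
\mathcal M(\gamma)=(\gamma^{-1}\theta_1\gamma\mid\gamma^{-1}\theta_2\gamma\mid\cdots)
\]
has rank $r-d$. Let $v(\Gamma)=(v_{d+1}\ge\dots\ge v_r)\in\Z^{r-d}$ be the
valuations of its nonzero elementary divisors. Then $\Gamma$ is an ideal of
$\mcL(\Lri)$ if and only if $o(\Gamma)\ge0$ and $v_r\ge0$. In that case
$[\Gamma,\mcL(\Lri)]=\sum_k\theta_k\Gamma$, so
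\begin{equation}\label{equ:coinv}
\Gamma/[\Gamma,\mcL(\Lri)]\cong\Lri^d\oplus\bigoplus_{j=d+1}^r\Lri/\Pi^{v_j}.
\end{equation}

For $y\in\mathfrak K^\times$ let $\Delta(y)$ act on
$\mcL^{(j)}\otimes\mathfrak K$ as the scalar $y^{j-1}$. Then $\det\Delta(y)=y^h$,
and \eqref{equ:hom} gives $\mathcal M(\Delta(y)\gamma)=y\,\mathcal M(\gamma)$.
Writing $\Delta=\Delta(\Pi)$, we obtain for $a,b\in\Z$
\begin{equation}\label{equ:action}
\ind(\Pi^a\Delta^b\Gamma)=\ind\Gamma+ra+hb,\qquad
v(\Pi^a\Delta^b\Gamma)=v(\Gamma)+b\bfo.
\end{equation}
Call $\Gamma$ \emph{reduced} if $v_r=0$ and $o(\Gamma)=0$. By \eqref{equ:action},
every lattice is uniquely of the form $\Pi^a\Delta^b\Gamma_0$ with $\Gamma_0$
reduced.

\begin{lem}\label{lem:reduced}
If $\Gamma_0$ is reduced, then $\Pi^a\Delta^b\Gamma_0$ is an ideal of $\mcL(\Lri)$
if and only if $a,b\ge0$.
\end{lem}

\begin{proof}
The condition $v_r\ge0$ means that $b\ge0$. It is therefore enough to show that
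$o(\Delta^b\Gamma_0)=0$ for $b\ge0$. Clearly $\Delta^b\Gamma_0\subseteq\Lri^r$. The
image of $\Gamma_0$ modulo $\Pi$ is nonzero and stable under the nilpotent ring
generated by the $\theta_k$. So it contains a nonzero vector killed by all
$\theta_k$. By the choice of $S$, some element of $\Gamma_0$ thus has an
$\mcL^{(1)}$-component that is not divisible by $\Pi$. The map $\Delta^b$ does not
change this component.
\end{proof}

Put $\chi(Q)=Q^{2-r^2}(1-Q^{-1})^2\prod_{j=1}^r(1-Q^{-j})^{-1}$.

\begin{pro}\label{pro:denef}
After a finite enlargement of $S$, there are the following data, depending only on
$\mcL$: a finite set $T$; a family $\mcT\subseteq2^T$ closed under taking subsets;
smooth projective $\Z[S^{-1}]$-schemes $E_U$, $U\in\mcT$, of pure relative dimension
$r^2-2-|U|$; an integral linear form $\nu$ on $\Z^T$; and piecewise linear maps
$\iota:\Z^T\to\Z$ and $v^0:\Z^T\to\Z^{r-d}$. They have the following properties.
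\begin{enumerate}
\item[(a)] For every $\Lri$ as above and every non-negative function $\psi$,
\begin{multline*}
\sum_{\Gamma_0\text{ reduced}}\psi(\ind\Gamma_0,v(\Gamma_0))\\
=\chi(Q)\sum_{V\in\mcT}b_V(Q)(Q-1)^{|V|}
\sum_{m\in\N_0^T,\ \supp m=V}Q^{-\nu(m)}\psi(\iota(m),v^0(m)),
\end{multline*}
where
$b_V(Q)=\sum_{V\subseteq U\in\mcT}(-1)^{|U\setminus V|}|E_U(\F_Q)|\ge0$.
\item[(b)] Let $m\in\N_0^T$ with $\supp m\in\mcT$. Then $v^0(m)$ is non-increasing
with last entry $0$. If $m\ne0$, then either $\iota(m)>0$, or $\iota(m)=0$,
$v^0(m)=0$, and $\nu(m)>0$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $\gamma(\xi)$ be the $r\times r$ matrix whose first two diagonal entries are $1$
and whose other entries are the coordinates of $\xi\in\mathbb A^{r^2-2}$. Outside a
null set, each $\gamma\in\GL_r(\mathfrak K)$ is uniquely of the form
$z\Delta(y)\gamma(\xi)$ with $y,z\in\mathfrak K^\times$. In these coordinates
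\[
\frac{d\gamma}{|\det\gamma|^r}=\frac{dz}{|z|}\,\frac{dy}{|y|}\,|\omega|,
\qquad\text{where }\omega=\frac{d\xi}{\det\gamma(\xi)^r}.
\]
For this Haar measure, the matrices defining any one lattice form a set of measure
$\prod_{j=1}^r(1-Q^{-j})$. The invariants $\ind$, $v$, $o$ of the lattice defined by
$z\Delta(y)\gamma(\xi)$ depend only on $\val z$, $\val y$, and $\xi$. For each $\xi$,
exactly one pair $(\val z,\val y)$ gives a reduced lattice. Let $\iota(\xi)$ and
$v^0(\xi)$ be the values of $\ind$ and $v$ on that lattice. Then the left side of (a)
equals
\begin{equation}\label{equ:integral}
\frac{(1-Q^{-1})^2}{\prod_{j=1}^r(1-Q^{-j})}
\int_{\mathfrak K^{r^2-2}}\psi(\iota(\xi),v^0(\xi))\,|\omega|.
\end{equation}

Let $\mathcal F\subset\Z[\xi]$ consist of the entries and the determinant of
$\gamma(\xi)$, and the nonzero minors of
$\det\gamma(\xi)\cdot\mathcal M(\gamma(\xi))$. The sum of the $k$ smallest entries of
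$v$ is the least valuation of a $k\times k$ minor of $\mathcal M$. So the vector
$v(\gamma(\xi)\Lri^r)$ is a piecewise linear function of
$(\val P(\xi))_{P\in\mathcal F}$. The same is then true of $\val y=-v_r$, and of
$\val z$, which is minus the least valuation of an entry of $\Delta(y)\gamma(\xi)$. By
\eqref{equ:action} it is true of $\iota(\xi)$ and $v^0(\xi)$. These piecewise linear
functions do not depend on $\Lri$.

By Hironaka's theorem \cite{Hironaka}, the complement $\mathcal U$ of the zeros of
$\prod_{P\in\mathcal F}P$ in $\mathbb A^{r^2-2}_\Q$ has a smooth projective
compactification $\mathcal Y$ whose boundary $\bigcup_{u\in T}E_u$ is a simple normal
crossings divisor. Put $E_U=\bigcap_{u\in U}E_u$, with $E_\varnothing=\mathcal Y$, and
$\mcT=\{U\mid E_U\ne\varnothing\}$. On $\mathcal Y$ we have
\[
\operatorname{div}P=\sum_uN_{P,u}E_u\quad(P\in\mathcal F),\qquad
\operatorname{div}\omega=\sum_u(\nu_u-1)E_u
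\]
for certain integers $N_{P,u}$ and $\nu_u$. After enlarging $S$, all of this holds
over $\Z[S^{-1}]$. In particular the boundary has relative normal crossings, and $E_U$
is smooth and projective of the stated dimension for $U\in\mcT$, and empty otherwise.

We now argue as in Denef's formula \cite[Section~3]{Denef}. A point
$\xi\in\mathcal U(\mathfrak K)$ extends to a point of $\mathcal Y(\Lri)$. Let $m_u$ be
the valuation at this point of a local equation of $E_u$. Then
$\val P(\xi)=\sum_uN_{P,u}m_u$, so $\iota$ and $v^0$ are piecewise linear functions of
$m=(m_u)$. The point reduces into $E_V^\circ=E_V\setminus\bigcup_{u\notin V}E_u$, where
$V=\supp m$. By inclusion--exclusion, $|E_V^\circ(\F_Q)|=b_V(Q)$. The residue disc of
each point of $E_V^\circ(\F_Q)$ has coordinates ranging over $(\Pi\Lri)^{r^2-2}$ that
include equations $\xi_u$ of the $E_u$ for $u\in V$. On this disc, $|\omega|$ is
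$\prod_{u\in V}|\xi_u|^{\nu_u-1}$ times the standard measure. So the set of points with
a given $m$ has measure
\begin{equation}\label{equ:measure}
Q^{2-r^2}\,b_V(Q)\,(Q-1)^{|V|}\,Q^{-\nu(m)},\qquad\text{where }\nu(m)=\sum_u\nu_um_u.
\end{equation}
Together with \eqref{equ:integral}, this proves (a).

Statement (b) does not involve $\Lri$, so we may choose $\Lri$ such that $b_V(Q)>0$ for
all $V\in\mcT$. By \eqref{equ:measure}, every $m$ with support in $\mcT$ then comes from
a reduced lattice $\Gamma_0\subseteq\Lri^r$. This gives the assertion on $v^0(m)$, and
also $\iota(m)\ge0$. If $\iota(m)=0$, then $\Gamma_0=\Lri^r$, and so $v^0(m)=0$ because
$\mcL/[\mcL,\mcL]$ has no torsion at the residue characteristic. In that case
$\iota(km)=0$ for all $k\in\N$. If $m\neq 0$, apply (a) to the indicator function of
$\ind=0$. Its left side is finite, so $\sum_kQ^{-k\nu(m)}$ converges, and $\nu(m)>0$.
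\end{proof}

Now fix a type $(\bfe,\bff)$, and take $N$, $J$, and $\mcG$ as in \eqref{equ:G}. For
$\bfU\in\mcT^g$ consider the tuples
\[
m=(m^{(i)},a_i,b_i)_{i\in[g]}\in\prod_{i=1}^g(\N_0^{U_i}\times\N_0\times\N_0).
\]
With $V_i=\supp m^{(i)}$, define
\begin{gather*}
\alpha(m)=-\sum_if_i\,\nu(m^{(i)}),\qquad
\beta(m)=\sum_if_i\big(\iota(m^{(i)})+ra_i+hb_i\big),\\
v(m)=\big(v^0(m^{(i)})+b_i\bfo\big)_{i\in[g]}\in\N_0^J,\qquad
w(\supp m)=\prod_i(-1)^{|U_i\setminus V_i|}(X^{f_i}-1)^{|V_i|}.
\end{gather*}

\begin{thm}\label{thm:formula.general}
The function $\phi(m)=X^{\alpha(m)}Y^{\beta(m)}\mcG(v(m))$ is piecewise exponential, and
\eqref{equ:denef} holds with
\[
W_\bfU=\prod_{i=1}^g\chi(X^{f_i})\cdot\Sigma(w,\phi)\in\mathcal R.
\]
\end{thm}

\begin{proof}
Condition \eqref{equ:conv} holds by Proposition~\ref{pro:denef}(b), since $r,h>0$. So
Proposition~\ref{pro:key} applies to each summand of \eqref{equ:G}. The ideals $\Gamma$
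in Lemma~\ref{lem:span} are the products of finite-index $\Lri_i$-ideals
$\Gamma_i\subseteq\mcL(\Lri_i)$. By \eqref{equ:coinv} and Lemma~\ref{lem:G}, such a
product contributes
\[
t^{\sum_if_i\ind\Gamma_i}\,\mcG\big((v(\Gamma_i))_i\big)\big|_{(X,Y)=(q,t)}
\]
to the zeta function, and this is non-negative for small $t>0$. Sum over each
$\Gamma_i$ in turn, using Lemma~\ref{lem:reduced}, \eqref{equ:action}, and
Proposition~\ref{pro:denef}(a). Then expand the numbers $b_V(q^{f_i})$ and collect the
coefficient of $\prod_i|E_{U_i}(\F_{q^{f_i}})|$. The rearrangement is justified by the
absolute convergence in Lemma~\ref{lem:recip}.
\end{proof}

\section{The functional equation}\label{sec:funeq}

\begin{proof}[Proof of Theorem~\ref{thm:heis}]
We invert the variables in Theorem~\ref{thm:formula}. The middle factor becomes
\[
(-1)^g\,\frac{\prod_{i\in[g]\setminus\Des(\sigma)}y_{C_i}}{\prod_{i=1}^g(1-y_{C_i})}
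=(-1)^g\sum_u\prod_{i=1}^gy_{C_i}^{u_{\sigma(i)}-u_{\sigma(i+1)}}.
\]
Here $u$ runs over the tuples with $u_{\sigma(1)}\ge\dots\ge u_{\sigma(g)}\ge1$ and
$u_{\sigma(i)}>u_{\sigma(i+1)}$ for $i\notin\Des(\sigma)$. As $\sigma$ varies, these sets
partition $\N^g$. The inverted last factor lowers by $1$ the first
$\delta_{\sigma(i)}f_{\sigma(i)}$ exponents of the $i$-th block. Hence
\[
\ol{D^{\bfe,\bff}}=(-1)^g\sum_{u\in\N^g}\ \sum_{0\le\delta_i<e_i}\ \sum_\eta
\ol{c_\eta}\,y^\lambda,
\]
where the $i$-th block of $\lambda$ consists of $\delta_{\sigma(i)}f_{\sigma(i)}$ entries
$u_{\sigma(i)}-1$ followed by entries $u_{\sigma(i)}$.

This tuple $\lambda$ is almost decreasing. It is a rearrangement of $\lambda(v)$ for
$v_i=e_iu_i-\delta_i$, and $v$ runs once through $\N^g$. By \eqref{equ:ylambda},
Proposition~\ref{pro:Phi}(d), and Corollary~\ref{cor:P},
\[
\sum_\eta\ol{c_\eta}\,y^\lambda=Y^{2|\lambda|}\,\ol{\Phi(-\lambda)}
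=\kappa\,Y^{2|\lambda|}\Phi(\lambda-2\cdot\bfo)
=\kappa\,Y^{2\sum_if_iv_i}\,\mcP(v-2\bfe).
\]
This vanishes unless $v_i\ge2e_i$ for all $i$. Replacing $v$ by $v+2\bfe$ gives
\[
\ol{D^{\bfe,\bff}}=(-1)^g\kappa\,Y^{4n}D^{\bfe,\bff}.
\]
By \eqref{equ:WD} and \eqref{equ:kappa}, the symmetry factor of
$W^\triangleleft_{\bfe,\bff}$ is $(-1)^{3n}X^{\binom{3n}2}Y^{7n-2\sum_if_i}$. Finally,
$7n-2\sum_if_i=5n+2\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
We use the notation of Section~\ref{sec:L}. By (W1) and (W3), $w^*(\supp m)$ vanishes
unless $m_{B,d_B}\ge1$ for all $B$. In that case it equals
$\prod_B(-1)^{d_B}X^{f_B\binom{d_B}2}\cdot w(\supp m)$, and $v(m)\in\N^J$. So
Proposition~\ref{pro:key} gives
\[
\phi^*(m)=\kappa\,X^{\alpha(m)}Y^{\beta(m)}\,\mcP(v(m)-2\bfe_J).
\]
By the table, the least exponent $v_j$ belonging to a factor is the least of the numbers
$m_{B,d_B}$ over the blocks of that factor. Hence $\phi^*(m)=0$ unless
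$m_{B,d_B}\ge2e_B$ for all $B$.

Adding $2e_B$ to every $m_{B,d_B}$ adds $2\bfe_J$ to $v$ and $\sum_B2a_Bd_Be_Bf_B$ to
$\beta$. It changes neither $\alpha$ nor $w$. By Lemma~\ref{lem:recip},
\[
\ol{\Sigma(w,\phi)}=\kappa\prod_B(-1)^{d_B}X^{f_B\binom{d_B}2}Y^{2a_Bd_Be_Bf_B}
\cdot\Sigma(w,\phi).
\]
By \eqref{equ:Omega}, the function $\Omega_{d_B}(X^{f_B},Y^{a_Bf_B})^{-1}$ has symmetry
factor $(-1)^{d_B}X^{-f_B\binom{d_B}2}Y^{-a_Bd_Bf_B}$. The theorem now follows from
Proposition~\ref{pro:L}, \eqref{equ:kappa}, and \eqref{equ:blocks}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Theorem~\ref{thm:formula.general}, only \eqref{equ:funeqU} remains to be proved. We use
the notation of that theorem and put $Q_i=X^{f_i}$. By (W1) and (W2), $w^*(\supp m)$
vanishes unless $a_i,b_i\ge1$ for all $i$. In that case it equals
$\prod_iQ_i^{-|U_i|}\cdot w(\supp m)$, and $v(m)\in\N^J$.

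For such $m$, apply Proposition~\ref{pro:key} to each summand of \eqref{equ:G}, and then
replace $\eps$ by $\bfo-\eps$. Using \eqref{equ:kappa} with $N+l=nr$, we obtain
\[
\phi^*(m)=\kappa'\,X^{\alpha(m)}Y^{\beta(m)}\,\mcG(v(m)-2\bfe_J+\bfo),
\]
where
\begin{align*}
\kappa'&=(-1)^{nr}X^{\binom{nr}2}Y^{nr}\prod_{i=1}^g\prod_{j=1}^r(-Y_{ij})^{-1}\\
&=(-1)^{nr}X^{\binom{nr}2}Y^{nr}\prod_{i=1}^g(-1)^rQ_i^{-\binom r2}Y^{-f_ir}.
\end{align*}
The last entry of $v^0(m^{(i)})$ is $0$. Hence $\phi^*(m)=0$ unless $b_i\ge2e_i-1$ for all
$i$. Replace $a_i$ by $a_i+1$ and $b_i$ by $b_i+2e_i-1$. Lemma~\ref{lem:recip} then gives
\[
\ol{\Sigma(w,\phi)}=\kappa'\prod_{i=1}^gQ_i^{-|U_i|}\,Y^{f_i(r+(2e_i-1)h)}
\cdot\Sigma(w,\phi).
\]
Directly from the definition,
\[
\chi(Q^{-1})=(-1)^rQ^{2r^2-2-\binom{r+1}2}\chi(Q)=(-1)^rQ^{r^2-2+\binom r2}\chi(Q).
\]
Multiplying everything together, the symmetry factor of $W_\bfU$ is
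\[
\prod_{i=1}^gQ_i^{r^2-2-|U_i|}\cdot(-1)^{nr}X^{\binom{nr}2}Y^{nr+h\sum_i(2e_i-1)f_i}.
\]
This is \eqref{equ:funeqU}, since $\dim E_{U_i}=r^2-2-|U_i|$ and
$\sum_i(2e_i-1)f_i=n+\rho$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
We treat Theorem~\ref{thm:general}; for Theorem~\ref{thm:L} the same argument applies with
a single summand. Put $b_\bfU(k)=\prod_i|E_{U_i}(\F_{q^{kf_i}})|$ and
$d_\bfU=\sum_if_i\dim E_{U_i}$. By the trace formula, $b_\bfU(k)$ is a linear combination
of $k$-th powers of nonzero complex numbers. It thus extends to $k\in\Z$, and
$b_\bfU(-1)=q^{-d_\bfU}b_\bfU(1)$ by Poincar\'e duality.

As $W_\bfU\in\mathcal R$, the function $W_\bfU(X,0)$ is defined and has poles only at $0$
and at roots of unity. Apply \eqref{equ:denef} to base rings with residue fields
$\F_{q^k}$ and take constant terms. This gives $\sum_\bfU b_\bfU(k)W_\bfU(q^k,0)=1$ for all
$k\ge1$. After clearing denominators this is an identity between linear combinations of
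$k$-th powers, so it also holds for $k=-1$. By \eqref{equ:funeqU},
\begin{align*}
\sum_\bfU b_\bfU(1)W_\bfU(q,t^{-1})
&=\Theta(q^{-1},t)\sum_\bfU b_\bfU(-1)W_\bfU(q^{-1},t)\\
&=\Theta(q^{-1},t)\,(1+O(t))
\end{align*}
as $t\to0$. The left side is the zeta function evaluated at $t^{-1}$, and the corollary
follows.
\end{proof}

\section{Examples}

\begin{exm}
Let $K$ be quadratic and $p$ ramified, and write $x=X^4Y$ and $y=Y^2$. The four summands of
Theorem~\ref{thm:formula} give
\begin{multline*}
D^{(2),(1)}=\frac1{(1-x)(1-Xx)}\left(\frac1{1-y}-\frac{Xx(1+y)}{1-Xxy^2}\right)\\
-\frac x{(1-x)(1-x/X)}\left(\frac{1+xy}{1-Xxy^2}-\frac{x/X}{1-xy}\right).
\end{multline*}
This simplifies to $\big((1-y)(1-xy)(1-Xxy^2)\big)^{-1}$. Hence
\[
W^\triangleleft_{(2),(1)}=\frac{\Omega_4}{(1-X^4Y^3)(1-X^5Y^5)},
\]
the formula of \cite[Section~8]{GSS}. Its symmetry factor is $X^{15}Y^{12}$. A case not
covered by \cite{SV1,SV2} is that of a quintic field with
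$p\mcO_K=\mathfrak p_1^3\mathfrak p_2^2$. There Theorem~\ref{thm:formula} has $64$ summands,
and the symmetry factor is $-X^{105}Y^{31}$.
\end{exm}

\begin{exm}
The free class-$2$-nilpotent Lie ring $\mathfrak f_{2,3}$ has $r=6$ and $h=3$. For a quadratic
field $K$, Theorem~\ref{thm:L} gives the symmetry factor $X^{66}Y^{18}$ at unramified primes
and $X^{66}Y^{21}$ at ramified primes, including $p=2$.

The free class-$3$-nilpotent Lie ring on two generators has $r=h=5$. Let $K$ be any cubic field
and $p\notin S$. Theorem~\ref{thm:general} gives the symmetry factor $-X^{105}Y^{30}$ if $p$ is
unramified, $-X^{105}Y^{35}$ if $p\mcO_K=\mathfrak p_1^2\mathfrak p_2$, and $-X^{105}Y^{40}$ if
$p\mcO_K=\mathfrak p^3$.
\end{exm}

\begin{exm}\label{exm:order}
Theorem~\ref{thm:heis} fails for non-maximal orders. Let $p$ be odd and $R=\Z_p[\vartheta]$,
where $\vartheta^2=p^2u$ for a non-square unit $u$. Formula \eqref{equ:class2} remains valid for
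the Heisenberg Lie ring over $R$. Put $x=p^4t$ and $y=t^2$.

Each finite-index $M\le R$ is uniquely of the form $p^aM_0$ with $R/M_0$ cyclic, of order $p^k$,
say. For $k\ge1$, the lattice $M_0$ is the kernel of a surjection $\varphi:R\to\Z/p^k$, and
$\mathfrak a(M_0)$ is the radical of the form $(b,b')\mapsto\varphi(bb')$. Its Gram determinant is
$p^2u\varphi(1)^2-\varphi(\vartheta)^2$. So $\mathfrak a(M_0)$ has colength $2k$ for the $p^k$
lattices with $\varphi(\vartheta)$ a unit, and colength $k+\max(k-2,0)$ for the other $p^{k-1}$
lattices. Therefore the local zeta function is
\begin{multline*}
\frac{\Omega_4(p,t)}{1-x^2y^2}\left(\frac{1+px^2y^2}{1-pxy^2}+xy\right)\\
=\Omega_4(p,t)\,\frac{1+p^4t^3+p^9t^6-p^9t^8}{(1-p^5t^5)(1-p^8t^6)}.
\end{multline*}
The exponents $0,3,6,8$ in the numerator are not symmetric about their midpoint, so there is no
functional equation.
\end{exm}

\end{document}
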